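\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AFT}{AFT}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The characteristic polynomials of mapping classes\\ of algebraically finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
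We determine all characteristic polynomials of the homological actions of mapping classes of algebraically finite type. A symplectic polynomial occurs if and only if it is a product of polynomials $\varphi_n(x^k)$, where $\varphi_n$ is a cyclotomic polynomial and $n$ has at most two distinct prime divisors. This extends a theorem of Koberda and Michalak from irreducible polynomials to all polynomials, and tells exactly when a characteristic polynomial forces a pseudo-Anosov component. We obtain the corresponding classification for orientation-reversing maps and for non-orientable surfaces. In the irreducible case we also determine which integral symplectic matrices occur.
\end{abstract}

\section{Introduction}

A mapping class $f$ of the closed orientable surface $S_g$ acts on first homology by a matrix $\Psi(f)\in\Sp(2g,\Z)$, whose characteristic polynomial we denote by $\chi_f(x)$. This polynomial does not determine the Nielsen--Thurston type of $f$, but it can restrict it. The best known instance is the criterion of Casson and Bleiler \cite{CB}, which gives conditions on $\chi_f$ under which $f$ must be pseudo-Anosov; see also \cite{FM,MS}.

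At the other extreme lie the mapping classes with no pseudo-Anosov component, which Nielsen \cite{N44} called \emph{of algebraically finite type}. They form a subset $\AFT(S_g)$ of $\Mod(S_g)$. On a closed surface of negative Euler characteristic, orientable or not, they are exactly the classes that contain Morse--Smale diffeomorphisms, as was shown by da Rocha \cite{Rocha}. All their homological eigenvalues are roots of unity. Graff, Marzantowicz and Michalak \cite{GMM} raised the question of whether there are further restrictions, and Koberda and Michalak posed the following problem.

\begin{problem}[{\cite[Problem 1]{KM}}]\label{problem}
Describe the subset $\Psi(\AFT(S_g))$ of $\Sp(2g,\Z)$.
\end{problem}

The main theorem of \cite{KM} says that a single cyclotomic polynomial $\varphi_n(x)$, $n\geq3$, is the characteristic polynomial of a matrix in this set if and only if $n$ has at most two distinct prime divisors. The obstruction found there depends on irreducibility. It does not apply, for example, to $\varphi_{30}(x)^2$ or to $(x-1)^2\varphi_{30}(x)$. Nor can one argue factor by factor, since $(x^n-1)^2$ is realized for every $n$; see \cite{GMMM}.

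Our main result solves Problem~\ref{problem} for all characteristic polynomials. Let $\M$ be the set of all finite products, including the empty one, of polynomials
\[
\varphi_n(x^k),\qquad n,k\geq1,\quad n\text{ has at most two distinct prime divisors}.
\]

\begin{theorem}\label{thm:main}
Let $g\geq1$. A symplectic polynomial $P(x)$ of degree $2g$ equals $\chi_f(x)$ for some $f\in\AFT(S_g)$ if and only if $P\in\M$. In that case $f$ can be chosen so that $\Psi(f)$ has finite order.
\end{theorem}

Thus, for $g\geq2$, the symplectic polynomials that force a pseudo-Anosov component are precisely those outside $\M$. Membership in $\M$ is a finite check on the indices of the cyclotomic factors of $P$; see \eqref{eq:block}.

The ``if'' direction combines the constructions of \cite{KM,GMMM} with a parity argument. The substance of the theorem is the converse. We split $\chi_f$ into contributions of periodic maps and of an automorphism of a graph, and factor each of them by repeatedly replacing two periods by their greatest common divisor and least common multiple. The resulting factorization is arithmetic, and need not come from any decomposition of the surface. The argument does not require an orientation, and so it also settles the remaining cases. Here $N_g$ is the connected sum of $g$ projective planes, and homology has rational coefficients.

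\begin{theorem}\label{thm:other}
Let $g\geq1$.
\begin{itemize}
\item[(a)] The characteristic polynomials of mapping classes of algebraically finite type on $N_g$ are exactly the elements of $\M$ of degree $g-1$.
\item[(b)] The characteristic polynomials of orientation-reversing mapping classes of algebraically finite type on $S_g$ are exactly the polynomials $Q(x^2)$, where $Q\in\M$ has degree $g$ and $x+1$ has even multiplicity in $Q$.
\end{itemize}
\end{theorem}

By da Rocha's theorem, these two results determine the Lefschetz $\zeta$-functions of Morse--Smale diffeomorphisms on every closed surface of negative Euler characteristic. Theorem~\ref{thm:main} also yields simple tests for pseudo-Anosov components. For instance, a homological eigenvalue that is a root of unity of order greater than $6g$ forces one, and the bound is sharp in every genus. It was shown in \cite{KM} that, for infinitely many $g$, some symplectic product of cyclotomic polynomials is not realized in $\AFT(S_g)$. We show that this happens exactly when $g\geq4$, and that the proportion which is realized tends to zero.

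Finally, in the case considered in \cite{KM} we solve Problem~\ref{problem} for the matrices themselves. For prime $n$, the conjugacy classes and their realization by automorphisms of Riemann surfaces were treated by Sjerve and Yang \cite{SY}. Explicit representatives for all $n$ are given in Theorem~\ref{thm:representatives}, and counting them leads to the following statement.

\begin{theorem}\label{thm:matrices}
Let $n\geq3$ and $2g=\varphi(n)$. The matrices in $\Psi(\AFT(S_g))$ with characteristic polynomial $\varphi_n(x)$ form exactly $r(n)$ conjugacy classes of $\Sp(2g,\Z)$, where
\[
r(n)=\begin{cases}
n/2 & \text{if $n$ is a power of $2$},\\
\lceil (p^2-1)/6\rceil+(p-1)(n-p)/2 & \text{if $n$ is a power of an odd prime $p$},\\
(p-1)(q-1) & \text{if $n$ has exactly two prime divisors $p,q$},\\
0 & \text{otherwise}.
\end{cases}
\]
Every matrix in $\Sp(2g,\Z)$ with characteristic polynomial $\varphi_n(x)$ lies in $\Psi(\AFT(S_g))$ if and only if $n\in\{3,4,5,6,7,8,9,10,12,15\}$.
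\end{theorem}

We do not classify the integral conjugacy classes when the characteristic polynomial is reducible.

Section~2 collects our conventions. In Section~3 we prove that $\chi_f\in\M$ for every class of algebraically finite type on a closed surface. Section~4 contains the constructions and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:other}. Their consequences are drawn in Section~5, and Theorem~\ref{thm:matrices} is proved in Section~6.

\section{Basic notions}

Homology has rational coefficients unless we indicate otherwise. If a homeomorphism of a space $X$ is understood, then $\chi_i(X)$ is its characteristic polynomial on $H_i(X)$. Thus $\chi_f=\chi_1(S)$ for $f\colon S\to S$. Surfaces and maps need not be orientable or orientation-preserving, but the symbols $\Mod(S_g)$ and $\AFT(S_g)$ always refer to orientation-preserving classes. The letters $p,q$ denote distinct primes, and $\varphi(n)$ is Euler's function.

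A \emph{symplectic polynomial} is a monic palindromic integer polynomial of even degree. These are the characteristic polynomials of integral symplectic matrices \cite{MS}. A product of cyclotomic polynomials is symplectic exactly when $x-1$ and $x+1$ both have even multiplicity.

We abbreviate
\[
[d]:=x^d-1.
\]
The polynomials $[d]$ are multiplicatively independent, and the group they generate contains all cyclotomic polynomials. If a linear map cyclically permutes $k$ direct summands, and its first-return map has characteristic polynomial $Q(x)$, then the map itself has characteristic polynomial $Q(x^k)$. We call such a map \emph{block-cyclic}. In particular, a cycle of length $k$ in a permutation representation contributes $[k]$.

We say that a homeomorphism $f$ of a closed surface $S$ is in \emph{standard form} if there is an invariant union $A$ of finitely many disjoint closed annuli such that
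\begin{itemize}
\item $f$ has finite order on $S\setminus\Int A$, and
\item no power of $f$ interchanges the two boundary circles of a component of $A$.
\end{itemize}
The annuli may be inessential or parallel. A mapping class is of algebraically finite type if and only if it has a representative in standard form. Indeed, a power of such a representative is a product of Dehn twists about disjoint curves, so there is no pseudo-Anosov component. Conversely, take a Nielsen--Thurston reduction with periodic pieces (see \cite{FM}, and \cite{Wu} for non-orientable surfaces). Regard the invariant regular neighbourhoods of the reducing curves as additional pieces, and insert thin annuli along their boundary circles. Every homeomorphism of an annulus or a M\"obius band is freely isotopic to one of finite order, so this gives a standard form.

\section{A factorization theorem for algebraically finite mapping classes}

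The aim of this section is the following result.

\begin{theorem}\label{thm:necessity}
If $f$ is a mapping class of algebraically finite type on a closed connected surface, then $\chi_f\in\M$.
\end{theorem}

\subsection{Quotients of binomials}

The set $\M$ is closed under products and under the substitutions $x\mapsto x^k$. Since $\varphi_{np}(x)=\varphi_n(x^p)$ when $p\mid n$, it is generated by the polynomials
\begin{equation}\label{eq:generators}
\varphi_1(x^k)=[k],\qquad \varphi_p(x^k)=\frac{[pk]}{[k]},\qquad
\varphi_{pq}(x^k)=\frac{[pqk]\,[k]}{[pk]\,[qk]}.
\end{equation}

\begin{lemma}\label{lem:binomials}
Let $a,b$ be positive integers.
\begin{itemize}
\item[(1)] If $a\mid b$, then $[b]/[a]$ is a product of polynomials $\varphi_p(x^k)$.
\item[(2)] The quotient $[\lcm(a,b)]\,[\gcd(a,b)]/([a]\,[b])$ is a product of polynomials $\varphi_{pq}(x^k)$.
\end{itemize}
\end{lemma}

\begin{proof}
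For (1), pass from $a$ to $b$ one prime factor at a time. For (2), let $d=\gcd(a,b)$ and write $a=dp_1\cdots p_r$ and $b=dq_1\cdots q_s$ with $p_i,q_j$ prime. Then $p_i\neq q_j$ for all $i,j$. Put $k_{i,j}=dp_1\cdots p_iq_1\cdots q_j$. The product
\[
\prod_{i=1}^r\prod_{j=1}^s\varphi_{p_iq_j}\bigl(x^{k_{i-1,j-1}}\bigr)
=\prod_{i=1}^r\prod_{j=1}^s\frac{[k_{i,j}]\,[k_{i-1,j-1}]}{[k_{i,j-1}]\,[k_{i-1,j}]}
\]
telescopes to $[k_{r,s}][k_{0,0}]/([k_{r,0}][k_{0,s}])$, which is the given quotient.
\end{proof}

\begin{lemma}\label{lem:sorting}
Let $m_1,\ldots,m_u$ be divisors of $n$. There is a chain $d_1\mid d_2\mid\cdots\mid d_u$ of divisors of $n$ such that
\[
W:=\frac{[d_1]\cdots[d_u]}{[m_1]\cdots[m_u]}
\]
lies in $\M$ and is not divisible by $\varphi_k$ when $k$ is $1$ or a prime power.
\end{lemma}

\begin{proof}
Run through the pairs $i<j$ in lexicographic order, each time replacing the entries in positions $i$ and $j$ by their greatest common divisor and least common multiple, respectively. This is the usual computation of the invariant factors of $\bigoplus\Z/m_i\Z$, and it ends with a chain. By Lemma~\ref{lem:binomials}(2), $W$ is a product of polynomials $\varphi_{pq}(x^l)$. The order of any root of $\varphi_{pq}(x^l)$ is divisible by $pq$.
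\end{proof}

\subsection{Graphs and periodic maps}

\begin{proposition}\label{prop:graph}
Let $\sigma$ be an automorphism of a finite graph $\Gamma$, possibly disconnected and with loops and multiple edges. If no power of $\sigma$ reverses an edge, then $\chi_1(\Gamma)\in\M$.
\end{proposition}

\begin{proof}
Orient the edges invariantly. The cellular chain complex gives
\begin{equation}\label{eq:graph}
\chi_1(\Gamma)=\chi_0(\Gamma)\,\frac{\chi_E}{\chi_V},
\end{equation}
where $\chi_E$ and $\chi_V$ are the characteristic polynomials of the permutations of edges and vertices. Start with the vertices alone, for which $\chi_1=1$, and add the edges one orbit at a time. It suffices to show that each step multiplies $\chi_1$ by an element of $\M$.

Suppose that we add the orbit of an edge of period $m$. Its endpoints lie in components of the current graph whose periods $a$ and $b$ divide $m$. If these components belong to the same orbit, then that orbit becomes a single orbit of some length $c$. By \eqref{eq:graph}, the polynomial is multiplied by $[c]\cdot[m]/[a]$.

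Otherwise, the $i$th translate of the edge joins component $i\bmod a$ of the first orbit to component $i\bmod b$ of the second. By the Chinese remainder theorem, the two orbits merge into one of length $\gcd(a,b)$. The polynomial is multiplied by
\[
\frac{[m]\,[\gcd(a,b)]}{[a]\,[b]}
=\frac{[m]}{[\lcm(a,b)]}\cdot\frac{[\lcm(a,b)]\,[\gcd(a,b)]}{[a]\,[b]}.
\]
In both cases the multiplier lies in $\M$ by Lemma~\ref{lem:binomials}.
\end{proof}

Now let $h$ be a homeomorphism of finite order $n$ of a closed connected surface $Y$. We may assume that $h$ is an isometry of a Riemannian metric. Point stabilizers are cyclic, so each consists of rotations or is generated by one reflection. Hence $Y'=Y/\langle h\rangle$ is a compact connected surface, whose boundary is the image of the points of reflection, with finitely many branch points in its interior. Let $e\leq2$ be its Euler characteristic. Choose distinct interior points $y_1,\ldots,y_u$ that include all branch points, and let $m_i$ be the number of preimages of $y_i$. Then
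\begin{equation}\label{eq:periodic}
\chi_h=D\,\frac{[n]^{u-e}}{[m_1]\cdots[m_u]},\qquad
D:=\chi_0(Y)\chi_2(Y)\in\{(x-1)^2,\ x^2-1,\ x-1\}.
\end{equation}
For orientation-preserving $h$ this is Nielsen's formula \cite{N37}, and the cellular proof in \cite[Theorem~3.1]{KM} carries over. Namely, triangulate $Y'$ with the $y_i$ among the vertices, and lift the oriented cells to $Y$. Each cell lifts to one orbit, of length $m_i$ over $y_i$, of length $n/2$ over $\partial Y'$, and of length $n$ elsewhere. The cells of $\partial Y'$ have total Euler characteristic $0$, and those of the last kind have total Euler characteristic $e-u$. Taking alternating products of characteristic polynomials gives \eqref{eq:periodic}.

\begin{proposition}\label{prop:periodic}
If $h$ is a homeomorphism of finite order of a closed connected surface, then $\chi_h\in\M$.
\end{proposition}

\begin{proof}
By adding unbranched points we may take $u\geq2$. Let $d_i$ and $W$ be as in Lemma~\ref{lem:sorting}. If $e\leq0$, then
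\[
\chi_h=W\cdot D\cdot[n]^{-e}\prod_{i=1}^u\frac{[n]}{[d_i]}\in\M.
\]
If $e\in\{1,2\}$, write instead
\[
\chi_h=W\cdot R\cdot\prod_{i=e+1}^u\frac{[n]}{[d_i]},\qquad R:=\frac{D}{[d_1]\cdots[d_e]}.
\]
It remains to show that the rational function $R$ lies in $\M$.

Let $k$ be a divisor of $d_e$ which is $1$ or a prime power. Then $\varphi_k$ divides neither $W$ nor any $[n]/[d_i]$ with $i>e$. Since $\chi_h$ is a polynomial, $\varphi_k$ has nonnegative multiplicity in $R$. But it divides the denominator $[d_e]$, so it divides $D$, and $k\leq2$. It follows that $d_e\leq2$. Thus every irreducible factor of the denominator of $R$ is one of the $\varphi_k$ just considered, and $R$ is a monic polynomial dividing $D$. It is therefore a product of copies of $\varphi_1$ and $\varphi_2$.
\end{proof}

\subsection{The general case}

Let $f\colon S\to S$ be in standard form with annuli $A$, and put $\Sigma=S\setminus\Int A$. Cap the boundary circles of $\Sigma$ with discs, and extend $f|_\Sigma$ by coning. This gives a closed surface $\widehat S$, possibly disconnected, with a homeomorphism of finite order.

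For a surface $X$, let $\widetilde X$ be its orientation double cover, consisting of the points of $X$ equipped with local orientations. Homeomorphisms lift canonically to it. Let $\widetilde\Gamma$ be the dual graph of $\widetilde A$ in $\widetilde S$: its vertices are the components of $\widetilde\Sigma$, and its edges are the components of $\widetilde A$. Then $f$ acts on $\widetilde\Gamma$, and no power of it reverses an edge.

\begin{proposition}\label{prop:splitting}
We have $\chi_f=\chi_1(\widehat S)\,\chi_1(\widetilde\Gamma)$.
\end{proposition}

If $f$ preserves an orientation, then $\widetilde\Gamma$ consists of two invariant copies of the dual graph $\Gamma$ of $A$ in $S$, and the formula reads
\begin{equation}\label{eq:oriented}
\chi_f=\chi_1(\widehat S)\,\chi_1(\Gamma)^2 .
\end{equation}
This case is a rearrangement of Nielsen's formula \cite{N44}, \cite[Theorem~3.2]{KM}. It is also familiar from degenerations of algebraic curves, a setting in which these polynomials were studied by Lorenzini \cite{Lor}.

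\begin{proof}
Put $Z(X)=\chi_1(X)/(\chi_0(X)\chi_2(X))$, and let $B$ be the union of the capping discs. The Mayer--Vietoris sequences of $S=\Sigma\cup A$ and $\widehat S=\Sigma\cup B$ give $Z(S)/Z(\widehat S)=Z(A)/Z(B)$. Since $f$ is in standard form, we can select one boundary circle of each annulus invariantly. Hence $\chi_0(B)=\chi_0(A)^2$ and $Z(A)/Z(B)=\chi_0(A)\chi_1(A)$. Therefore
\begin{equation}\label{eq:MV}
\chi_f=\chi_1(\widehat S)\cdot
\frac{\chi_0(S)\chi_2(S)\cdot\chi_0(A)\chi_1(A)}{\chi_0(\widehat S)\chi_2(\widehat S)}.
\end{equation}

For any compact surface $X$, the two eigenspaces of the deck involution give a natural isomorphism
\[
H_0(\widetilde X)\cong H_0(X)\oplus H_2(X,\partial X).
\]
Indeed, the $(-1)$-eigenspace is spanned by the oriented components of $X$, with a change of orientation acting as a change of sign. We have $H_0(\Sigma)\cong H_0(\widehat S)$ and $H_2(\Sigma,\partial\Sigma)\cong H_2(\widehat S)$. The boundary map, followed by projection to the selected circles, gives an equivariant isomorphism $H_2(A,\partial A)\cong H_1(A)$. The fraction in \eqref{eq:MV} is thus $\chi_0(\widetilde S)\chi_0(\widetilde A)/\chi_0(\widetilde\Sigma)$. Since $H_0(\widetilde S)\cong H_0(\widetilde\Gamma)$, it equals $\chi_1(\widetilde\Gamma)$ by \eqref{eq:graph}.
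\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
Choose a representative in standard form. An orbit of $k$ components of $\widehat S$ with first-return map $h$ contributes $\chi_h(x^k)$ to $\chi_1(\widehat S)$. Hence $\chi_1(\widehat S)\in\M$ by Proposition~\ref{prop:periodic}. Also $\chi_1(\widetilde\Gamma)\in\M$ by Proposition~\ref{prop:graph}, and Proposition~\ref{prop:splitting} completes the proof.
\end{proof}

\section{Realizability criteria for products of cyclotomic polynomials}

\subsection{Periodic models and connected sums}

Let $a,b,c$ be nonzero residues modulo $m$ with $a+b+c=0$ and $\gcd(a,b,m)=1$. We denote by $C(m;a,b,c)$ the closed connected Riemann surface defined by $w^m=t^a(1-t)^b$, equipped with the automorphism $h(t,w)=(t,e^{2\pi i/m}w)$. The local monodromies over $t=0,1,\infty$ are $h^a,h^b,h^c$, so \eqref{eq:periodic} gives
\begin{equation}\label{eq:triangle}
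\chi_h=\frac{[1]^2\,[m]}{[\gcd(a,m)]\,[\gcd(b,m)]\,[\gcd(c,m)]}.
\end{equation}
The map $h$ has a fixed point exactly when one of $a,b,c$ is a unit.

\begin{example}\label{ex:models}
The curves $C(4;1,1,2)$, $C(p;1,1,-2)$ for odd $p$, and $C(pq;p,q,-p-q)$ realize $\varphi_4$, $\varphi_p$ and $\varphi_{pq}$ by periodic maps with a fixed point; compare \cite[Section~4.3]{KM}. The maps $\pm\mathrm{id}$ of the torus do the same for $(x\mp1)^2$.
\end{example}

\begin{example}
The curve $C(30;2,3,25)$ has genus $11$. Its automorphism has no fixed point, and it is irreducible because the quotient is a sphere with three branch points. Nevertheless its characteristic polynomial factors as Theorem~\ref{thm:necessity} requires:
\[
\chi_h=\varphi_6\varphi_{10}\varphi_{15}\varphi_{30}=\varphi_6(x^5)\,\varphi_{10}(x)\,\varphi_{15}(x).
\]
\end{example}

The next lemma is a common form of the gluing constructions in \cite{KM,GMMM}.

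\begin{lemma}\label{lem:gluing}
Let $f_0\colon Y\to Y$ and $h\colon X\to X$ be homeomorphisms of closed connected surfaces in standard form, with $X$ oriented and $h$ orientation-preserving. Let $z$ be a fixed point of $h$, and let $y$ be a point of least period $k$ of $f_0$ at which $f_0^k$ preserves the local orientation. Assume that both points lie outside the annuli. Then the connected sum $S$ of $Y$ and $k$ copies of $X$ has a homeomorphism $f$ in standard form, equal to $f_0$ away from small discs around the orbit of $y$, with
\[
\chi_f(x)=\chi_{f_0}(x)\,\chi_h(x^k).
\]
If $Y$ is orientable, then $f_*$ is the direct sum of $(f_0)_*$ and the block-cyclic map on $H_1(X)^k$ with first-return map $h_*$.
\end{lemma}

\begin{proof}
Near $z$ and $y$ the maps $h$ and $f_0^k$ are conjugate to rotations. Remove a small invariant open disc around $z$ and attach a collar annulus, obtaining a surface $X'$. Identify $\partial X'$ with the boundary of a small $f_0^k$-invariant disc $\Delta$ around $y$, compatibly with orientations if $Y$ is oriented. Any two orientation-preserving homeomorphisms of a circle are isotopic, so $h$ extends over the collar to a map that agrees with $f_0^k$ on $\partial\Delta$.

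For $0\leq i<k$, replace $f_0^i(\Delta)$ by a copy $X_i'$ of $X'$, glued by $f_0^i$. Let $f$ send $X_i'$ to $X_{i+1}'$ by the identity for $i<k-1$, and $X_{k-1}'$ to $X_0'$ by $h$. With the collars added to the annuli, $f$ is in standard form. Since $\partial X'$ is null-homologous in $X'$ and $H_1(X')=H_1(X)$, there is an equivariant exact sequence
\[
0\to H_1(X)^k\to H_1(S)\to H_1(Y)\to0.
\]
If $Y$ is orientable, the intersection form splits it.
\end{proof}

\subsection{Realizability}

\begin{lemma}\label{lem:parity}
Every $P\in\M$ can be written as $(x-1)^s(x+1)^tP_0$, where $P_0$ is a product of polynomials $\varphi_m(x^k)$ with $m$ equal to $4$, an odd prime, or a product of two distinct primes. The exponents $s,t$ are the multiplicities of the roots $1,-1$ of $P$.
\end{lemma}

\begin{proof}
Consider the generators \eqref{eq:generators}. By Lemma~\ref{lem:binomials}(1), $[k]$ is the product of $x-1$ and polynomials $\varphi_p(x^l)$. So only $\varphi_2(x^k)=x^k+1$ needs attention. For even $k$ it equals $\varphi_4(x^{k/2})$. For odd $k$ it equals
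\[
(x+1)\cdot\frac{[2k]\,[1]}{[2]\,[k]},
\]
and Lemma~\ref{lem:binomials}(2) applies. Finally, $P_0(\pm1)\neq0$, because $\varphi_m(\pm1)\neq0$ for $m\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Theorem~\ref{thm:necessity}. Conversely, let $P\in\M$ be symplectic. Then $s$ and $t$ in Lemma~\ref{lem:parity} are even, so $P=\prod_i\chi_{h_i}(x^{k_i})$, where each $h_i$ is one of the maps of Example~\ref{ex:models}. Apply Lemma~\ref{lem:gluing} to $h_i$ and the rotation of a sphere through $2\pi/k_i$, with $y$ on the equator. The resulting map has characteristic polynomial $\chi_{h_i}(x^{k_i})$ and fixes the poles. Now attach each of these maps at a pole to one sphere carrying the identity, using the lemma with $k=1$. We obtain an orientation-preserving map $f$ in standard form with $\chi_f=P$. Its homological action is a direct sum of maps of finite order.
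\end{proof}

The map just constructed has fixed points outside its annuli, so it can itself be used as $h$ in Lemma~\ref{lem:gluing}.

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) Necessity follows from Theorem~\ref{thm:necessity} and $\dim H_1(N_g)=g-1$. Conversely, by Lemma~\ref{lem:parity} any $P\in\M$ is the product of a symplectic $P_1\in\M$ and one of $1$, $x-1$, $x+1$, $x^2-1$. The first two are realized by the identity maps of $N_1$ and $N_2$. For the other two, take the half-turn of a sphere and blow up an orbit of length two, together with the north pole in the last case. Here blowing up replaces a point by a crosscap. The first homology is the permutation representation on the crosscaps modulo their sum, so the polynomials are $x+1$ and $x^2-1$. Each of the four maps has a fixed point where it preserves the local orientation. Attaching a realization of $P_1$ there by Lemma~\ref{lem:gluing} realizes $P$ on a non-orientable surface, whose genus must be $\deg P+1$.

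(b) Let $f$ be orientation-reversing and of algebraically finite type. We first recall a known symmetry; see \cite[Section~3]{GMMM}. As $f_*$ negates the intersection form, it has determinant $(-1)^g$, and its multiset of eigenvalues is invariant under $\lambda\mapsto-\lambda^{-1}$. The eigenvalues are roots of unity, so the multiset is also invariant under $\lambda\mapsto\bar\lambda=\lambda^{-1}$. Hence $\chi_f(x)=Q(x^2)$, where $Q$ is a product of cyclotomic polynomials of degree $g$ and $Q(0)=(-1)^g$. If $s,t$ are the multiplicities of the roots $1,-1$ of $Q$, then $Q(0)=(-1)^s$ and $g\equiv s+t\pmod2$. Thus $t$ is even.

To see that $Q\in\M$, define an endomorphism $\theta$ of the group generated by the $[d]$ by
\[
\theta([d])=[d/\gcd(d,2)].
\]
The map $d\mapsto d/\gcd(d,2)$ preserves divisibility, greatest common divisors and least common multiples. By Lemma~\ref{lem:binomials}, $\theta$ therefore sends each generator \eqref{eq:generators} into $\M$. Since $\chi_f\in\M$, we get $Q=\theta(Q(x^2))\in\M$.

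Conversely, if $Q$ is as in (b), then by Lemma~\ref{lem:parity} it equals $Q_1$ or $(x-1)Q_1$ for a symplectic $Q_1\in\M$. Take a reflection of the sphere or of the torus, with characteristic polynomial $1$ or $x^2-1$, respectively. Attaching a realization of $Q_1$ along an orbit of length two gives $Q(x^2)$.
\end{proof}

\section{Homological criteria for pseudo-Anosov components}

In this section all maps preserve orientation, and a polynomial is called \emph{realizable} if it is $\chi_f$ for some $f$ of algebraically finite type.

\subsection{Orders of eigenvalues}

Using $\varphi_n(x^p)=\varphi_{np}(x)$ for $p\mid n$, we may assume that $n$ and $k$ are coprime in the definition of $\M$. Then
\begin{equation}\label{eq:block}
\varphi_n(x^k)=\prod_{d\mid k}\varphi_{nd}(x).
\end{equation}
So a symplectic product of cyclotomic polynomials is realizable if and only if its multiset of indices can be partitioned into sets $\{nd:d\mid k\}$, where $\gcd(n,k)=1$ and $n$ has at most two distinct prime divisors.

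\begin{example}\label{ex:thirty}
A symplectic polynomial $\prod_{d\mid30}\varphi_d^{b_d}$ is realizable if and only if
\[
b_{30}\leq b_6+b_{10}+b_{15}.
\]
Indeed, each of the above sets that contains $30$ also contains $6$, $10$ or $15$. Conversely, one can use $\{6,30\}$, $\{10,30\}$, $\{15,30\}$ and singletons. In particular, $(x-1)^{2g-8}\varphi_{30}(x)$ is not realizable for any $g\geq4$. For $g\leq3$ every symplectic product of cyclotomic polynomials is realizable, since $\varphi(n)\geq8$ when $n$ has three distinct prime divisors.
\end{example}

\begin{corollary}\label{cor:spectrum}
A finite nonempty set $E$ of positive integers is the set of orders of the roots of a realizable polynomial if and only if every $N\in E$ has a factorization $N=nk$ into coprime integers such that $n$ has at most two distinct prime divisors and $nd\in E$ for all $d\mid k$.
\end{corollary}

\begin{proof}
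If $\varphi_N$ divides the polynomial \eqref{eq:block}, then $N=nk'$ with $k'\mid k$, and this factorization has the required property. Conversely, take the product of the polynomials $\varphi_n(x^k)^2$ over all $N=nk$ in $E$.
\end{proof}

\begin{corollary}
If $f\in\AFT(S_g)$ has a homological eigenvalue of order $N$, then $N\leq6g$, and equality occurs for every $g$. More precisely, if $N$ has at least two distinct prime divisors and $p,q$ are the two smallest, then the least genus in which such an $f$ exists is
\[
\frac N2\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac1q\Bigr).
\]
\end{corollary}

\begin{proof}
Write $N=nk$ as in Corollary~\ref{cor:spectrum}. Then $\varphi_n(x^k)$ divides $\chi_f$, so $2g\geq N\varphi(n)/n$. The ratio $\varphi(n)/n$ is at least $1/3$, and in the second statement it is at least $(1-1/p)(1-1/q)$. The bounds are attained by $\varphi_6(x^g)$ and $\varphi_{pq}(x^{N/(pq)})$.
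\end{proof}

\subsection{Powers and density}

Example~\ref{ex:thirty} might suggest that realizability is always described by linear inequalities between multiplicities. This is so only up to taking powers.

\begin{proposition}
Let $P=\prod_{d\mid N}[d]^{a_d}$ be a symplectic polynomial. Some positive power of $P$ is realizable if and only if $\sum_d a_dF(d)\geq0$ for every nonnegative function $F$ on the divisors of $N$ that is nondecreasing with respect to divisibility and satisfies
\[
F(\lcm(a,b))+F(\gcd(a,b))\geq F(a)+F(b).
\]
For $N=2310$ there is a symplectic $P$ such that $P^2$ is realizable but $P$ is not.
\end{proposition}

\begin{proof}
Since $\varphi_{nk}$ divides $\varphi_n(x^k)$, a generator \eqref{eq:generators} that divides a power of $P$ involves only divisors of $N$. By Lemma~\ref{lem:binomials}, the functions $F$ in the statement are exactly those that pair nonnegatively with the exponent vectors of all generators involving only divisors of $N$. The first assertion now follows from Farkas' lemma over $\Q$.

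For the second we use a theorem of Hemmecke, Morton, Shiu, Sturmfels and Wienand \cite[Theorem~4.1]{HMSSW}. In the free abelian group with basis $e_K$, $K\subset\{1,\ldots,5\}$, let $\mathcal S$ be the semigroup generated by the vectors
\[
e_{K\cup\{i\}}+e_{K\cup\{j\}}-e_K-e_{K\cup\{i,j\}},\qquad i\neq j,\quad i,j\notin K.
\]
They exhibit an integer vector $v=\sum v_Ke_K$ with $2v\in\mathcal S$ and $v\notin\mathcal S$. Number the primes $2,3,5,7,11$, let $d_K$ be the product of those indexed by $K$, and put $P=\prod_K[d_K]^{-v_K}$. Under this correspondence the generators of $\mathcal S$ become the polynomials $\varphi_{pq}(x^k)$ with $pqk\mid2310$, so $P^2$ is a product of these. Thus $P$ is a product of cyclotomic polynomials whose indices have at least two prime divisors. It is symplectic, and $P(1)=1$. The generators $[k]$ and $\varphi_p(x^k)$ take the values $0$ and $p$ at $1$, so they do not divide $P$. Hence $P\in\M$ would imply $v\in\mathcal S$.
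\end{proof}

\begin{theorem}
Let $T_g$ be the number of symplectic products of cyclotomic polynomials of degree $2g$, and let $R_g$ be the number of realizable ones. There is $c>0$ such that $R_g\leq e^{-c\sqrt g}\,T_g$ for all large $g$.
\end{theorem}

\begin{proof}
Boyd and Montgomery \cite{BM} showed that the logarithm of the number of products of cyclotomic polynomials of degree $d$ is asymptotic to $\pi^{-1}\sqrt{105\zeta(3)d}$. For $d=2g$ this number is $T_g+T_{g-1}$, as the multiplicities of $x-1$ and $x+1$ have the same parity. Since $T_{g-1}\leq T_g$, we have $\ln T_g\sim K\sqrt g$ for a constant $K>0$. Consequently
\[
G(s):=\sum_{g\geq0}T_ge^{-sg}\leq\exp\bigl((K^2/4+o(1))/s\bigr)\qquad\text{as }s\to0^+.
\]
Choose a symplectic product $P=\prod\varphi_n^{b_n}$ at random, with probability $e^{-s\deg P/2}/G(s)$. The multiplicities $b_n$, $n\geq3$, are independent, and $b_n>0$ with probability $e^{-s\varphi(n)/2}$.

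For $j\equiv1\pmod{30}$, let $E_j$ be the event that $b_{30j}>0$ and $b_{15j}=b_{10j}=b_{6j}=0$. These events involve disjoint sets of indices, so they are independent. Each excludes realizability: if $30j=nk$ as in Corollary~\ref{cor:spectrum}, then some $l\in\{2,3,5\}$ divides $k$, and so $b_{30j/l}>0$.

The number of integers $j$ with $\varphi(j)\leq y$ is $O(y)$; see \cite{Bat}. Hence there is $\eta>0$ such that, for all small $s$, at least $\eta/s$ integers $j\equiv1\pmod{30}$ satisfy $j\leq1/s$ and $\varphi(j)\geq\eta/s$. For each of them, $E_j$ has probability at least $e^{-4}(1-e^{-\eta})^3$. So $P$ is realizable with probability at most $e^{-c_1/s}$ for some $c_1>0$, which gives $R_ge^{-sg}\leq G(s)e^{-c_1/s}$. Taking $s=K/(2\sqrt g)$, we obtain
\[
\ln R_g\leq\bigl(K-2c_1/K+o(1)\bigr)\sqrt g.\qedhere
\]
\end{proof}

\section{Cyclotomic conjugacy classes in \texorpdfstring{$\Psi(\AFT(S_g))$}{Psi(AFT(Sg))}}

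Fix $n\geq3$ and let $2g=\varphi(n)$. An \emph{admissible datum} consists of a divisor $m\geq3$ of $n$ with the same prime divisors as $n$, and an unordered triple $a,b,c$ of residues modulo $m$ with sum zero, such that one of the following holds:
\begin{itemize}
\item $m$ is a power of a prime $p$, and the greatest common divisors of $a,b,c$ with $m$ are $1,1,m/p$;
\item $m=pq$, and these greatest common divisors are $1,p,q$.
\end{itemize}
By \eqref{eq:triangle}, the automorphism $h$ of $C=C(m;a,b,c)$ then has $\chi_h=\varphi_m$, and it has a fixed point. Put $k=n/m$. The \emph{associated matrix} is the map
\[
(v_1,\ldots,v_k)\longmapsto(h_*v_k,v_1,\ldots,v_{k-1})
\]
of the orthogonal sum $H_1(C;\Z)^k$, written in a symplectic basis. Its characteristic polynomial is $\varphi_m(x^k)=\varphi_n(x)$.

\begin{theorem}\label{thm:representatives}
A matrix in $\Sp(2g,\Z)$ with characteristic polynomial $\varphi_n$ lies in $\Psi(\AFT(S_g))$ if and only if it is conjugate in $\Sp(2g,\Z)$ to the matrix associated with an admissible datum. Distinct data give distinct conjugacy classes.
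\end{theorem}

\begin{proof}
The set $\Psi(\AFT(S_g))$ is invariant under conjugation because $\Psi$ is surjective. It contains the associated matrices, by Lemma~\ref{lem:gluing} applied to a rotation of a sphere.

Conversely, let $f$ be in standard form with $\chi_f=\varphi_n$. By \eqref{eq:oriented} and irreducibility, $\Gamma$ is a tree. All annuli are then separating, so $H_1(S_g;\Z)$ is equivariantly the orthogonal sum of the integral first homology groups of the components of $\widehat S$. As in \cite[Lemma~4.2]{KM}, irreducibility forces the components of positive genus to form one orbit. Let $k$ be its length, and let $h\colon Y\to Y$ be the first-return map, of order $m$. Then $\chi_h(x^k)=\varphi_n(x)$, so $\chi_h$ is irreducible of even degree.

Apply \eqref{eq:periodic} using only the branch points. The multiplicity of $x-1$ is $2-e$, so the quotient is a sphere. Since $Y$ is not a sphere, $u\geq3$. The multiplicity of $\varphi_m$ is $u-2$, and therefore $u=3$, $\chi_h=\varphi_m$ and $m\geq3$. The equality $\varphi_m(x^k)=\varphi_n(x)$ shows that $n=mk$ and that $m$ and $n$ have the same prime divisors. A cyclic branched cover of the sphere is determined by its local monodromies, so $h$ is conjugate, preserving orientation, to the automorphism of some $C(m;a,b,c)$.

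The greatest common divisors $m_1,m_2,m_3$ of $a,b,c$ with $m$ are proper divisors of $m$. They are pairwise coprime, because $a+b+c=0$ and $\gcd(a,b,m)=1$. If $m$ is prime, they all equal $1$. Otherwise, for each prime $p\mid m$, the factor $\varphi_{m/p}$ of $[m]$ must cancel in \eqref{eq:triangle}, so $m/p$ is one of the $m_i$. If $m$ is a power of $p$, then the other two equal $1$. If $p$ and $q$ both divide $m$, then $m/p$ and $m/q$ are coprime, so $m=pq$ and the third number is $1$. Thus the datum is admissible, and $\Psi(f)$ is conjugate to its matrix.

It remains to distinguish the classes. An associated matrix $M$ acts holomorphically on the power $J(C)^k$ of the Jacobian, with its product principal polarization. The corresponding complex structure on $\R^{2g}$ is the only one that commutes with $M$ and is positive for the symplectic form. Indeed, the eigenvalues of $M$ are simple and non-real, so such a structure preserves each of the $g$ invariant planes of $M$. On each plane only two complex structures commute with $M$. They differ by a sign, and positivity selects one.

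A symplectic conjugacy between two associated matrices is therefore an equivariant isomorphism $J(C)^k\to J(C')^{k'}$ of principally polarized abelian varieties. The theta divisor of a Jacobian is irreducible and has trivial stabilizer under translations. Hence the theta divisor of $J(C)^k$ has $k$ irreducible components, whose stabilizers are the products of all factors but one. It follows that $k=k'$ and that the isomorphism sends factors to factors. Passing to $k$th powers of the matrices, we get a polarized isomorphism $\alpha\colon J(C)\to J(C')$ with $\alpha h_*=h'_*\alpha$.

If the curves have genus at least two, Torelli's theorem \cite[Theorem~12.1]{Milne} says that $\alpha=\pm\beta_*$ for a biholomorphism $\beta\colon C\to C'$. Automorphisms act faithfully on homology, so $\beta h=h'\beta$. In genus one we reach the same conclusion by identifying each curve with its Jacobian, using a fixed point as the origin. The local monodromies of the two covers thus agree, and the data coincide.
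\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
We count the admissible triples for each $m$.
\begin{itemize}
\item For $m=pq$, there are $q-1$ nonzero multiples of $p$ and $p-1$ nonzero multiples of $q$, and the third entry is automatically a unit. This gives $(p-1)(q-1)$ triples.
\item For a prime $m=p\geq5$, there are $(p-1)(p-2)$ ordered triples, of which $3(p-1)$ have a repeated entry. This gives $(p^2-1)/6$ unordered triples. For $m=3$ there are two.
\item For $m=p^j$ with $j\geq2$, the non-unit $c$ can be chosen in $p-1$ ways, and $a$ is any unit. The equality $a=b$ means $2a=-c$, which is possible only for $m=4$. This gives $(p-1)\varphi(m)/2$ triples for $m\neq4$, and two for $m=4$.
\end{itemize}
Summing over the allowed $m$ yields $r(n)$.

For the last assertion we use the classical description of conjugacy classes by ideals and units; compare \cite{SY}. Fix $M\in\Sp(2g,\Z)$ with characteristic polynomial $\varphi_n$. It makes $L=\Z^{2g}$ a projective module of rank one over $\Z[\zeta_n]$. Let $U$ be the unit group of this ring, $U^+$ the subgroup of real units, and $\mu$ the subgroup of roots of unity. If $\omega$ is the symplectic form, then the invariant unimodular alternating forms on $L$ are the forms $\omega(\varepsilon v,w)$ with $\varepsilon\in U^+$. Each determines a conjugacy class in $\Sp(2g,\Z)$. Two determine the same class if and only if the ratio of the units lies in $V=\{u\bar u:u\in U\}$.

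Dirichlet's unit theorem gives $[U^+:(U^+)^2]=2^g$. The kernel of $u\mapsto u\bar u$ is $\mu$, so
\[
[V:(U^+)^2]=[U:\mu U^+]=:\kappa.
\]
This index is $1$ if $n$ is a prime power or twice a prime power, and $2$ otherwise \cite[Corollary~4.13]{Wash}. Hence there are at least $2^g/\kappa$ conjugacy classes with characteristic polynomial $\varphi_n$, and exactly this many if $\Z[\zeta_n]$ has class number one. The latter holds for the ten listed values of $n$ \cite[Theorem~11.1]{Wash}.

For $g\leq4$ the numbers are as follows:
\[
\begin{array}{c|cccccccccc|cccccc}
n&3&4&5&6&7&8&9&10&12&15&14&16&18&20&24&30\\\hline
r(n)&2&2&4&2&8&4&8&4&2&8&6&8&2&4&2&0\\
2^g/\kappa&2&2&4&2&8&4&8&4&2&8&8&16&8&8&8&8
\end{array}
\]
Now let $g\geq5$. If $n$ is not a power of an odd prime, then $r(n)\leq2g<2^{g-1}$. If $n$ is prime, then $r(n)=2g(g+1)/3<2^g$. If $n$ is a higher power of an odd prime $p$, then $g\geq9$ and $r(n)\leq(p-1)n\leq4g^2<2^g$. In each case $r(n)<2^g/\kappa$, so some conjugacy class lies outside $\Psi(\AFT(S_g))$.
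\end{proof}

\end{document}
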